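\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Nonexistence for the wave inequality on graphs]
{One short proof of the nonexistence theorems\\
for the semilinear wave inequality on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monticelli, Punzo and Somaglia proved two nonexistence theorems for
$u_{tt}-\Delta u\ge v|u|^\sigma$ on a weighted graph: one for nonnegative
solutions and, by a different and longer argument, one for sign-changing
solutions. We prove both at once with a finitely supported cutoff, one
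application of H\"older's inequality and a telescoping sum. The same
argument relaxes their exponential growth hypothesis on sign-changing
solutions to a doubly exponential one, which is sharp on $\Z^N$.
\end{abstract}

\maketitle

\section{Setting and known results}

Let $(V,\omega,\mu)$ be a countable, locally finite graph with symmetric
edge weights $\omega_{xy}\ge0$ and vertex measure $\mu>0$. Write $x\sim y$
if $\omega_{xy}>0$, and let
\[
\Delta g(x)=\frac1{\mu(x)}\sum_{y\sim x}\omega_{xy}\bigl(g(y)-g(x)\bigr).
\]
Let $d(x)$ be the distance from $x$ to a fixed vertex in some pseudometric,
and let $B_r=\{d\le r\}$. As in \cite{MPS}, we assume throughout that every
$B_r$ is finite and that, for some $K,j>0$, $R_0>1$ and $\alpha\in[0,1]$,
\begin{equation}\tag{G}\label{G}
\sum_{y\sim x}\omega_{xy}\le K\mu(x),\qquad
|d(x)-d(y)|\le j\ \text{ if }x\sim y,\qquad
\Delta d\le Kd^{-\alpha}\ \text{ outside }B_{R_0}.
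\end{equation}
For sign-changing solutions one also assumes the two-sided bound
\begin{equation}\tag{G$'$}\label{G2}
|\Delta d|\le Kd^{-\alpha}\quad\text{outside }B_{R_0}.
\end{equation}

Give $V\times[0,\infty)$ the measure $m=\mu\otimes dt$. Fix $\sigma>1$ and
a measurable potential $v>0$ on $V\times[0,\infty)$, and put
\[
\beta=1+\alpha,\qquad p=\frac{\beta\sigma}{\sigma-1},\qquad
w=v^{-1/(\sigma-1)}.
\]
We consider the problem
\[
u_{tt}-\Delta u\ge v|u|^\sigma\ \text{ in }V\times(0,\infty),\qquad
u(\cdot,0)=u_0,\quad u_t(\cdot,0)=u_1 .
\]
By a \emph{solution} we mean a very weak solution in the sense of
\cite{MPS}. That is, $u$ and $v|u|^\sigma$ belong to
$L^1_{\rm loc}([0,\infty))$ at each vertex, and
\begin{equation}\label{weak}
\int v|u|^\sigma\varphi\,dm\le\int u\,(\varphi_{tt}-\Delta\varphi)\,dm
+\sum_V\bigl(u_0\,\varphi_t(\cdot,0)-u_1\,\varphi(\cdot,0)\bigr)\mu
\end{equation}
for every $\varphi\ge0$ that is $C^2$ in $t$ and is supported in a finite
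set of vertices times a bounded interval. (The definition in \cite{MPS} has
$\varphi\Delta u$ in place of $u\Delta\varphi$. The sums are finite, so the
two forms agree by the symmetry of $\omega$.) The conclusion $u=0$ is
always meant $m$-almost everywhere. The basic condition on the data is
\begin{equation}\tag{I}\label{I}
\liminf_{r\to\infty}
\Bigl(\sum_{B_r}u_1^+\mu-\sum_{B_{2r}}u_1^-\mu\Bigr)\ge0 .
\end{equation}

Nonexistence theorems of this kind go back to Kato \cite{Kato} in $\R^N$;
see \cite{MPSq} for manifolds. On graphs, the following are the two main
results of Monticelli, Punzo and Somaglia, who state them for infinite
connected graphs.

\begin{thmA}[{\cite[Theorem 3.1]{MPS}}]
Let $\theta_1,\theta_2\ge2$ with $\theta_1/\theta_2\ge\beta/2$, and let
\[
E_R=\{(x,t):R^{\theta_1}\le d(x)^{\theta_1}+t^{\theta_2}\le2R^{\theta_1}\}.
\]
Assume \eqref{I}, and that $\int_{E_R}w\,dm\le KR^p$ for all $R\ge R_0$.
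Then every nonnegative solution is zero.
\end{thmA}

\begin{thmB}[{\cite[Theorem 3.4]{MPS}}]
Assume \eqref{G2}, $\sum_Vu_1^-\mu<\infty$ and $\sum_Vu_1\mu\ge0$. Let
$\delta_0,\delta_1>0$, and assume that for all $R\ge R_0$
\begin{equation}\label{volB}
\int_{B_R\times[R^{\beta/2},2R^{\beta/2}]}we^{-\delta_1d/R}\,dm\le KR^p,
\qquad
\int_{(V\setminus B_R)\times[0,2R^{\beta/2}]}we^{-\delta_1d/R}\,dm\le KR^p.
\end{equation}
If $u$ is a solution and $\int_{V\times[0,T]}|u|e^{-\delta_0d}\,dm<\infty$
for every $T>0$, then $u=0$.
\end{thmB}

\subsection*{The known proofs}
In \cite{MPS}, Theorem A is proved by testing with a high power of a
space-time cutoff, using convexity, and absorbing the error by Young's
inequality. The Laplacian estimate for that cutoff and the last steps are
imported from \cite{MPSp}.

For sign-changing $u$, the same absorption would require a bound
$|\Delta\varphi|\le C\varphi^\gamma$ with $\gamma>0$. On an infinite
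connected graph no nonzero finitely supported $\varphi\ge0$ satisfies it
\cite[Proposition 5.1]{MPS}. Theorem B therefore has a separate proof,
which consists of:
\begin{enumerate}
\item[(i)] a summation by parts formula for infinite sums
\cite[Proposition 5.2]{MPS};
\item[(ii)] a bootstrap through a sequence of weighted $\ell^1$ spaces,
with its own test functions, which shows that $\delta_0$ may be taken
arbitrarily small \cite[Lemma 5.3]{MPS};
\item[(iii)] further test functions with exponential tails, justified by
truncation and passage to the limit;
\item[(iv)] absorption by Young's inequality, followed by a second round of
estimates by H\"older's inequality.
\end{enumerate}
The later extensions to systems \cite{DD} and to metric graphs \cite{LLZ}
also treat the two cases separately, and also use exponential tails for
sign-changing solutions. I know of no earlier proof of Theorems A and B
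that is simpler than the one in \cite{MPS}.

\section{What is new}

We give a single argument for both theorems. It uses none of (i)--(iv), no
powers of cutoffs and no outside result. It proves the following stronger
statement, in which
\[
U_T(r)=\int_{B_r\times[0,T]}|u|\,dm .
\]

\begin{theorem}\label{main}
Let $a\ge\beta/2$ and $Q_R=B_R\times[0,R^a]$. Assume \eqref{G}, \eqref{I}
and
\begin{equation}\tag{W}\label{W}
\sup_{R\ge R_0}R^{-p}\int_{Q_R\setminus Q_{R_0}}w\,dm<\infty .
\end{equation}
Let $u$ be a solution, and suppose that either
\begin{enumerate}
\item[(a)] $u\ge0$; or
\item[(b)] \eqref{G2} holds and, for each $T>0$,
$\ \log\bigl(1+U_T(r)\bigr)=o(\sigma^{r/j})$ as $r\to\infty$.
\end{enumerate}
Then $u=0$.
\end{theorem}

Theorems A and B are special cases (Section~\ref{sec:AB}). The hypothesis
of Theorem B gives $\log(1+U_T(r))=O(r)$, so (b) allows much faster growth.
The $o$ in (b) cannot be replaced by $O$ (Section~\ref{sec:sharp}).

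The idea is as follows. The Laplacian of a cutoff spills one edge beyond
its support. Instead of absorbing the error, we bound it by an integral over
a slightly larger cylinder, and repeat. Each repetition takes a $\sigma$-th
root, and the spill costs a distance $j$. So the size of $u$ at distance
about $nj$ enters only with the exponent $\sigma^{-n}$. If $u\ge0$, the
spill has a favourable sign and costs nothing.

The individual tools are classical. The test function method is that of
Mitidieri and Pohozaev \cite{MP}. The Taylor estimate for a radial cutoff,
the treatment of $u_1$, and the plan of first proving
$v|u|^\sigma\in L^1$ are as in \cite{MPS}, whose bootstrap also gains a
factor close to $\sigma$ at each step. Nested cylinders come from De
Giorgi's method. Step 3 below is the argument behind the interpolation
lemma in \cite[Chapter I, \S4]{DiB}, which is stated there for bounded
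sequences. The new point is that this iteration tolerates the spill.

\section{Proof of Theorem \ref{main}}

Put $\ell=0$ in case (a) and $\ell=j$ in case (b). Let $f=v|u|^\sigma$ and
\[
\eps(R)=\sup_{r\ge R}
\Bigl(\sum_{B_{2r}}u_1^-\mu-\sum_{B_r}u_1^+\mu\Bigr)^+ .
\]
By \eqref{I}, $\eps(R)\to0$ as $R\to\infty$. Let $R\ge2(R_0+j)$ be so large
that $\eps(R)\le1$. For $k\ge0$ set
\[
r_k=(2-2^{-k})R+k\ell,\qquad t_k=(2-2^{-k})R^a,\qquad
P_k=B_{r_k}\times[0,t_k],
\]
\[
S_k=P_k\setminus Q_{R/2},\qquad
y_k=R^{-\beta}\int_{S_k}|u|\,dm<\infty .
\]
Then $P_0=Q_R$. Since $\ell\le R$ and $a\ge\frac12$,
\begin{equation}\label{incl}
P_k\subset B_{2R+k\ell}\times[0,2R^a]\subset Q_{(k+4)R}.
\end{equation}
The constants $C$ and $A$ below do not depend on $k$ or $R$.

\subsection*{Step 1: testing}
We show that
\begin{equation}\label{test}
\int_{P_k}f\,dm\le\eps(R)+C4^k\,y_{k+1}.
\end{equation}
Fix a nonincreasing $\eta\in C^2(\R)$ with $\eta=1$ on $(-\infty,0]$ and
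$\eta=0$ on $[1,\infty)$. With $h=2^{-k-1}$, let
\[
\varphi(x,t)=\chi(x)\tau(t),\qquad
\chi(x)=\eta\Bigl(\frac{d(x)-r_k}{hR}\Bigr),\qquad
\tau(t)=\eta\Bigl(\frac{t-t_k}{hR^a}\Bigr).
\]
Thus $\varphi=1$ on $P_k$, while $\chi=0$ where $d\ge r_{k+1}-\ell$ and
$\tau=0$ where $t\ge t_{k+1}$. Since $\varphi_t(\cdot,0)=0$ and
$\one_{B_{r_k}}\le\varphi(\cdot,0)\le\one_{B_{2r_k}}$, the last sum in
\eqref{weak} is at most $\eps(R)$. So \eqref{test} follows from
\eqref{weak} once we prove the pointwise bound
\begin{equation}\label{point}
u\,(\chi\tau''-\tau\Delta\chi)\le C4^kR^{-\beta}\,|u|\,\one_{S_{k+1}} .
\end{equation}

\emph{On $S_{k+1}$.} We have $|\tau''|\le C4^kR^{-\beta}$ because
$2a\ge\beta$. Taylor's formula and the first two conditions in \eqref{G}
give
\[
\Bigl|\Delta\chi-\frac1{hR}\,\eta'\Bigl(\frac{d-r_k}{hR}\Bigr)\Delta d\Bigr|
\le\frac{Kj^2\|\eta''\|_\infty}{2(hR)^2}.
\]
The factor $\eta'$ is bounded and nonpositive, and it vanishes unless
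$d>R$. Where $d>R$ we have $\Delta d\le KR^{-\alpha}$. As $\beta\le2$, it
follows that $-\Delta\chi\le C4^kR^{-\beta}$, which suffices in case (a).
In case (b), \eqref{G2} gives the same bound for $|\Delta\chi|$.

\emph{Off $S_{k+1}$.} On $Q_{R/2}$ we have $\tau''=0$, and also
$\Delta\chi=0$ because $R/2+j\le r_k$. For $t>t_{k+1}$ we have
$\tau=\tau''=0$. It remains to consider $d(x)>r_{k+1}$. There $\chi(x)=0$,
so the left side of \eqref{point} equals
\[
-\frac{u(x,t)\,\tau(t)}{\mu(x)}\sum_{y\sim x}\omega_{xy}\chi(y).
\]
In case (a) this is nonpositive. In case (b) it is zero, because every
$y\sim x$ has $d(y)>r_{k+1}-\ell$. This proves \eqref{point}.

\subsection*{Step 2: H\"older's inequality}
We have $|u|=f^{1/\sigma}w^{(\sigma-1)/\sigma}$, and
$S_k\subset Q_{(k+4)R}\setminus Q_{R_0}$ by \eqref{incl}. Since
$p(\sigma-1)=\beta\sigma$, condition \eqref{W} gives
\begin{equation}\label{holder}
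y_k^\sigma\le R^{-\beta\sigma}\Bigl(\int_{S_k}w\,dm\Bigr)^{\sigma-1}
\int_{S_k}f\,dm\le C(k+4)^{\beta\sigma}\int_{S_k}f\,dm .
\end{equation}

\subsection*{Step 3: telescoping}
Together, \eqref{test} and \eqref{holder} give
$y_k^\sigma\le C(k+4)^{\beta\sigma}4^k(1+y_{k+1})$. Hence there is $A>1$
such that
\[
(1+y_k)^\sigma\le A^k(1+y_{k+1})\qquad\text{for all }k\ge1 .
\]
Take logarithms, divide by $\sigma^{k+1}$ and sum over $1\le k<n$:
\[
\frac{\log(1+y_1)}{\sigma}\le
\log A\sum_{k=1}^\infty\frac{k}{\sigma^{k+1}}
+\frac{\log(1+y_n)}{\sigma^n}.
\]
Keep $R$ fixed and let $n\to\infty$. By \eqref{incl},
$y_n\le U_{2R^a}(2R+n\ell)$. In case (a) this bound does not depend on $n$.
In case (b) it gives $\log(1+y_n)=o(\sigma^{n+2R/j})=o(\sigma^n)$. In both
cases the last term tends to $0$. Therefore $y_1\le C$, uniformly in $R$.

\subsection*{Step 4: conclusion}
For $k=0$, inequality \eqref{test} reads
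\begin{equation}\label{last}
\int_{Q_R}f\,dm\le\eps(R)+Cy_1 .
\end{equation}
Now let $R\to\infty$, so that $Q_R$ increases to $V\times[0,\infty)$. By
Step 3 the right side of \eqref{last} is bounded, so $\int f\,dm<\infty$.
Since $S_1$ is disjoint from $Q_{R/2}$, inequality \eqref{holder} then
shows that $y_1\to0$. So \eqref{last} gives $\int f\,dm=0$. As $v>0$, we
conclude that $u=0$. \qed

\section{Theorems A and B are special cases}\label{sec:AB}

In both theorems, \eqref{W} follows by summing a geometric series.

\begin{proof}[Proof of Theorem A]
Take $a=\theta_1/\theta_2$. Put
$\rho=(d^{\theta_1}+t^{\theta_2})^{1/\theta_1}$ and $q=2^{1/\theta_1}$, so
that $E_s=\{s\le\rho\le qs\}$. On $Q_R\setminus Q_{R_0}$ we have
$R_0<\rho\le qR$. This set is therefore covered by the sets $E_s$ with
$s=q^iR_0\le qR$, $i=0,1,\dots$. Summing the bounds $Ks^p$ gives \eqref{W},
and Theorem~\ref{main}(a) applies.
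\end{proof}

\begin{proof}[Proof of Theorem B]
Take $a=\beta/2$. Since $a\le1$, the set $Q_{2s}\setminus Q_s$ lies in the
union of the two regions in \eqref{volB} with $R=s$. On it
$e^{-\delta_1d/s}\ge e^{-2\delta_1}$, so
$\int_{Q_{2s}\setminus Q_s}w\,dm\le2Ke^{2\delta_1}s^p$ for $s\ge R_0$.
Summing over $s=2^iR_0\le R$ gives \eqref{W}. The expression in \eqref{I}
tends to $\sum_Vu_1\mu\in[0,\infty]$. Finally,
\[
U_T(r)\le e^{\delta_0r}\int_{V\times[0,T]}|u|e^{-\delta_0d}\,dm,
\]
so $\log(1+U_T(r))=O(r)$, and Theorem~\ref{main}(b) applies.
\end{proof}

\begin{remark}
We never used that $V$ is infinite or connected. For finite $V$, take
$d\equiv0$ and $j=\alpha=a=1$. Then (b) is automatic and
$Q_{2s}\setminus Q_s=V\times(s,2s]$. So every solution vanishes if
$\sum_Vu_1\mu\ge0$ and
$\int_{V\times[s,2s]}w\,dm\le Ks^{2\sigma/(\sigma-1)}$ for all large $s$.
This is the finite-graph result \cite[Theorem 7.1]{MPS}.
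\end{remark}

\section{The growth condition is sharp}\label{sec:sharp}

This section is not needed for the proofs above. Let $V=\Z^N$, with
$\omega_{xy}=1$ for nearest neighbours, $\mu\equiv2N$ and $d(x)=|x|$ the
Euclidean norm. The Hessian of $|x|$ is $O(1/|x|)$, and $2N\Delta d$ is a
sum of centred second differences of $|x|$. Hence \eqref{G} and \eqref{G2}
hold with $j=\alpha=1$. Let $v\equiv1$ and $a=1$, and let $\sigma>1$ lie in
Kato's range $(N-1)\sigma\le N+1$. Then $m(Q_R)=O(R^{N+1})$ and $N+1\le p$,
so \eqref{W} holds.

\begin{proposition}
In this setting there is a nonzero solution with $u_1=0$ such that
$\log(1+U_T(r))=O(\sigma^r)$ for every $T>0$.
\end{proposition}

\begin{proof}
Define
\[
b_0=1,\qquad b_1=N+1,\qquad
b_{n+1}=2b_n-b_{n-1}+2Nb_n^\sigma\quad(n\ge1).
\]
By induction $(b_n)$ is increasing. Thus $b_{n+1}\le(2N+2)b_n^\sigma$, and
so $\log b_n=O(\sigma^n)$. Let $u(x,t)=-b_{|x_1|}$, where $x_1$ is the
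first coordinate of $x$. The recursion says that $-\Delta u=|u|^\sigma$
where $x_1\ne0$, and the choice of $b_1$ says the same where $x_1=0$. So
$u$ is a stationary solution with $u_0=u(\cdot,0)$ and $u_1=0$. Finally,
$U_T(r)\le2NT(2r+1)^Nb_{\lfloor r\rfloor}$.
\end{proof}

\end{document}
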